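\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Shooting Approach to Extended Finite State Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Carmona and Wang on the existence of Nash equilibria for continuous-time finite state mean field games with interaction through both states and controls. We solve the Bellman and Kolmogorov equations forward in time from a guess of the initial value vector, and send the guess to the expected cost that it produces. With $m$ states, this is a bounded continuous map of $\RR^m$, and a Brouwer fixed point of it yields an equilibrium. The assumptions are unchanged, and optimality holds among all closed-loop strategies. Short proofs of uniqueness and of the approximate Nash property are included.
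\end{abstract}

\maketitle

\section{Introduction}

Continuous-time mean field games on a finite state space go back to Gomes, Mohr and Souza \cite{GMS}, who describe an equilibrium by a backward Bellman equation coupled with a forward Kolmogorov equation. Carmona and Wang \cite{CW} treat the \emph{extended} game, in which the jump rates and the costs also depend on the distribution of the controls, and the players may use the whole history of their state. Their main result, \cite[Theorem 4.1]{CW}, is the existence of a Nash equilibrium. Its proof uses existence, comparison and stability results for backward stochastic differential equations (BSDEs), tightness on the Skorokhod space, a randomization of the mean field of control under the stable topology, relative entropy estimates, and Schauder's theorem.

\vspace{3mm}
In this paper, we prove the same theorem from one initial value problem and Brouwer's theorem in $\RR^m$, where $m$ is the number of states. Under the assumptions of \cite{CW}, the distribution of the optimal control is an explicit function of the current value vector and the current distribution of states. So the Bellman and Kolmogorov equations form a closed system. We guess the value vector $\xi$ at time $0$, run \emph{both} equations forward, and let $\Phi_i(\xi)$ be the expected cost actually paid by a player who starts in state $i$ and follows the resulting feedback. However bad the guess, the cost paid is bounded. Hence $\Phi$ has a fixed point. The difference $\Phi(\xi)-\xi$ is the error in the terminal condition multiplied by an invertible matrix, so at a fixed point the terminal condition holds. Dynkin's formula then shows that no history-dependent strategy does better than the feedback.

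\vspace{3mm}
This is also a simplification of the route through ordinary differential equations. The general continuous-time existence proofs that we know look for a fixed point in an infinite-dimensional set. This set consists of curves in \cite{GMS}, in \cite{CF}, and in \cite{ACDL}, where graphon games with interaction through controls are covered. It consists of measures in \cite{Av}. One must then find a compact invariant set and prove continuity of the solution operators on it. Here the invariant set is a cube, and the continuity is that of a flow in its initial point. The whole fixed point argument is the proof of Proposition \ref{prop:shoot}.

\vspace{3mm}
Several ingredients come from earlier work. The forward-backward system and the verification argument are those of \cite{GMS}, and the interaction through controls is written as a function of the value and the state distribution in \cite{ACDL}. Shooting is a classical method for two-point boundary value problems. Reading a value equation forward from its initial value is familiar in contract theory \cite{Sa}, including its mean field versions \cite{EMP,CW2}; see also \cite{FXZ} for an initial value formulation of mean field games on graphs. Closest to our argument is Averboukh \cite[Section 4]{Av}, who characterizes equilibria by the vanishing of the gap between the initial value and the realized payoff. There the terminal condition is kept as a constraint, and existence is proved separately. What we have not found in the literature is the step of dropping the terminal condition and recovering it from a fixed point of the bounded map $\Phi$.

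\vspace{3mm}
Section 2 sets up the game, and Section 3 solves the problem of a single player. The existence theorem is proved in Section 4. Sections 5 and 6, which are not needed for it, recover the two other theorems of \cite{CW}: uniqueness under monotonicity, and approximate equilibria for finitely many players. No result of \cite{CW} is used.

\section{The Game in Weak Formulation}

\subsection{Notations and standard facts}
The state space is $E=\{1,\dots,m\}$. Functions on $E$ are column vectors. Probability measures on $E$ are row vectors, and they form the simplex $\cS$. We fix an initial distribution $p^\circ\in\cS$. The action set $A\subset\RR^l$ is compact, and $\cP(A)$ is the set of probability measures on $A$, with the $1$-Wasserstein distance $\cW_1$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$, $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. A \emph{Q-matrix} has nonnegative off-diagonal entries and zero row sums. Solutions of differential equations are absolutely continuous and satisfy the equation almost everywhere.

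Besides Brouwer's theorem (a continuous map of a closed cube of $\RR^m$ into itself has a fixed point), we use two textbook facts.

\vskip 6pt\noindent
\textbf{(F1)} Let $F:[0,T]\times\RR^d\to\RR^d$ be Borel, and Lipschitz in $y$ on bounded sets, uniformly in $t$. Suppose that $|F(t,y)|\le k(t)(1+|y|)$ with $k$ integrable. Then $\dot y=F(t,y)$, $y(0)=y_0$, has a unique solution on $[0,T]$, and $y(T)$ is continuous in $y_0$. This is the Cauchy--Lipschitz theorem with measurable time dependence, together with Gronwall's lemma; see \cite[Section I.5]{Ha}.

\vskip 6pt\noindent
\textbf{(F2)} If $G(t)$ is a bounded Borel family of Q-matrices and $\dot P=PG$, $P(0)=I$, then each $P(t)$ is stochastic and invertible. Indeed, the row sums of $P$ are constant. For large $r$ the entries of $G+rI$ are nonnegative, hence so are those of the Picard iterates for $e^{rt}P(t)$. Finally, $\det P(t)=\exp\int_0^t\operatorname{tr}G(s)\,ds$.

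\subsection{Controlled probability measure}
Let $\Omega$ be the set of c\`adl\`ag paths $[0,T]\to E$ that are continuous at $T$. Let $X$ be the canonical process, with $X_{0-}:=X_0$, and equip $\Omega$ with the natural filtration of $X$. Under the reference measure $\PP$, the process $X$ is a Markov chain with initial law $p^\circ$ which jumps to each other state at rate $1$. Thus the number $\kappa$ of its jumps is a Poisson variable, and $X_{t-}=X_t$ a.s.\ for each fixed $t$.

The set $\bA$ of strategies consists of all predictable $A$-valued processes. A \emph{mean field} $(p,\nu)$ is a pair of Borel maps $p:[0,T]\to\cS$ and $\nu:[0,T]\to\cP(A)$. The jump rates are the entries of a matrix $Q(t,a,p,\nu)=[q(t,i,j,a,p,\nu)]_{i,j\in E}$.

\begin{hypothesis}\label{hyp:q}
The function $q$ is Borel, and it is Lipschitz in $(a,p,\nu)\in A\times\cS\times\cP(A)$, uniformly in $t$. Each $Q(t,a,p,\nu)$ is a Q-matrix, and its off-diagonal entries lie between two constants $0<C_1<C_2$.
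\end{hypothesis}

Given $\alpha\in\bA$ and a mean field $(p,\nu)$, put $\lambda_s(j):=q(s,X_{s-},j,\alpha_s,p_s,\nu_s)$ and
\begin{equation}\label{eq:density}
D_t:=\exp\Bigl(-\int_0^t\sum_{j\ne X_{s-}}(\lambda_s(j)-1)\,ds\Bigr)\prod_{s\le t,\ X_s\ne X_{s-}}\lambda_s(X_s).
\end{equation}
The controlled measure is $\QQ^{(\alpha,p,\nu)}:=D_T\cdot\PP$. It is the measure of \cite{CW}: formula \eqref{eq:density} writes out the Dol\'eans-Dade exponential of the compensated sum of the jumps $\lambda_s(X_s)-1$. All we need to know about it is Dynkin's formula, whose standard proof we include.

\begin{lemma}\label{lem:dynkin}
$\QQ=\QQ^{(\alpha,p,\nu)}$ is a probability measure equivalent to $\PP$. For every absolutely continuous $w:[0,T]\to\RR^m$ and every $t\le T$,
\begin{equation}\label{eq:dynkin}
\EE^{\QQ}[w_{X_t}(t)]=p^\circ w(0)+\EE^{\QQ}\int_0^t\bigl(\dot w(s)+Q(s,\alpha_s,p_s,\nu_s)w(s)\bigr)_{X_s}\,ds.
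\end{equation}
\end{lemma}

\begin{proof}
We have $0<D_s\le e^{mT}(1+C_2)^{\kappa}$, and this bound is $\PP$-integrable. While $X$ stays at $i$, the process $D_sw_{X_s}(s)$ has derivative $D_s[\dot w_i-\sum_{j\ne i}(\lambda_s(j)-1)w_i]$. A jump from $i$ to $j$ changes it by $D_{s-}[\lambda_s(j)w_j-w_i]$. Each such jump has $\PP$-intensity $1$, so compensating the jumps \cite[Chapter II]{Br} shows that
\[
D_tw_{X_t}(t)-\int_0^tD_s\Bigl[\dot w_{X_s}(s)+\sum_{j\ne X_s}\lambda_s(j)\bigl(w_j(s)-w_{X_s}(s)\bigr)\Bigr]ds
\]
is a $\PP$-martingale. The choice $w\equiv(1,\dots,1)$ shows that $D$ is a positive martingale of mean $1$. For general $w$, take expectations and use $D_s=\EE^{\PP}[D_T\mid\mathcal F_s]$.
\end{proof}

\subsection{Costs and equilibria}
Let $f(t,i,a,p,\nu)$ be the running cost and $g(i,p)$ the terminal cost. We write $g(p)$ for the column vector $(g(i,p))_{i\in E}$.

\begin{hypothesis}\label{hyp:cost}
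The function $f$ is Borel, and it is Lipschitz in $(a,p,\nu)$, uniformly in $t$. The function $g$ is Lipschitz in $p$. The function $b(t):=\sup_{i,a,p,\nu}|f(t,i,a,p,\nu)|$ is integrable on $[0,T]$.
\end{hypothesis}

Measurability and integrability in time are left implicit in \cite{CW}, where they are needed for the costs to be defined and finite. By the Lipschitz condition, $b$ is integrable as soon as the functions $f(\cdot,i,a,p,\nu)$, $i\in E$, are integrable for one choice of $(a,p,\nu)$. The cost of $\alpha\in\bA$ against the mean field $(p,\nu)$ is
\[
J(\alpha,p,\nu):=\EE^{\QQ^{(\alpha,p,\nu)}}\Bigl[\int_0^Tf(t,X_t,\alpha_t,p_t,\nu_t)\,dt+g(X_T,p_T)\Bigr].
\]

\begin{definition}\label{def:nash}
A strategy $\alpha^*\in\bA$ and a mean field $(p^*,\nu^*)$ form a \emph{Nash equilibrium} if:

\noindent(i) $\alpha^*$ minimizes $J(\cdot,p^*,\nu^*)$ over $\bA$;

\noindent(ii) for every $t\in[0,T]$, under $\QQ^{(\alpha^*,p^*,\nu^*)}$, the law of $X_t$ is $p^*_t$ and the law of $\alpha^*_t$ is $\nu^*_t$.
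\end{definition}

\section{The Problem of a Single Player}

\subsection{Hamiltonian}
For $i\in E$ and $z\in\RR^m$, set
\[
H_i(t,z,a,p,\nu):=f(t,i,a,p,\nu)+\bigl(Q(t,a,p,\nu)z\bigr)_i.
\]
The Hamiltonian of \cite{CW} is $H_i-\sum_{j\ne i}(z_j-z_i)$, which has the same minimizers in $a$.

\begin{hypothesis}\label{hyp:min}
(i) The map $A\ni a\mapsto H_i(t,z,a,p,\nu)$ has a unique minimizer $\hat a_i(t,z,p)$, which does not depend on $\nu$.

\noindent(ii) Each $\hat a_i$ is Borel, and it is Lipschitz in $(z,p)$ on bounded subsets of $\RR^m\times\cS$, uniformly in $t$.
\end{hypothesis}

In place of (ii), \cite{CW} assumes measurability and the bound
\[
|\hat a_i(t,z,p)-\hat a_i(t,z',p')|\le C\|z-z'\|_i+(C+C'\|z\|_i)\,|p-p'|,
\]
where $\|z\|_i^2=\sum_{j\ne i}(z_j-z_i)^2$. This implies (ii). Hence our three assumptions hold under Assumptions 2.2, 2.7 and 3.4 of \cite{CW}, which are the hypotheses of its Theorem 4.1. They are in force from now on.

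\subsection{Best response}
Fix a mean field $(p,\nu)$ and consider the Bellman equation
\begin{equation}\label{eq:bellman}
-\dot u_i(t)=\min_{a\in A}H_i(t,u(t),a,p_t,\nu_t),\quad i\in E,\qquad u(T)=g(p_T).
\end{equation}
Its right-hand side is Borel, globally Lipschitz in $u$, and bounded by $b(t)$ at $u=0$. By (F1) in reversed time, it has a unique solution $u$. Put
\begin{equation}\label{eq:feedback}
a_i(t):=\hat a_i(t,u(t),p_t),\qquad \hat\alpha_t:=a_{X_{t-}}(t).
\end{equation}
The process $\hat\alpha$ is predictable, so it belongs to $\bA$.

\begin{proposition}\label{prop:verif}
A strategy $\alpha\in\bA$ minimizes $J(\cdot,p,\nu)$ if and only if $\alpha=\hat\alpha$, $dt\otimes d\PP$-a.e. In that case, the law $\mu(t)$ of $X_t$ under $\QQ^{(\alpha,p,\nu)}$ is the unique solution of the linear equation
\begin{equation}\label{eq:kolmo}
\dot\mu_j(t)=\sum_{i\in E}\mu_i(t)\,q(t,i,j,a_i(t),p_t,\nu_t),\quad j\in E,\qquad \mu(0)=p^\circ.
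\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:dynkin} with $w=u$ and $t=T$, and add the expected running cost to both sides. For every $\alpha\in\bA$, this gives
\begin{multline*}
J(\alpha,p,\nu)=p^\circ u(0)\\
+\EE^{\QQ^{(\alpha,p,\nu)}}\int_0^T\Bigl[H_{X_t}(t,u(t),\alpha_t,p_t,\nu_t)-\min_{a\in A}H_{X_t}(t,u(t),a,p_t,\nu_t)\Bigr]dt.
\end{multline*}
The integrand is nonnegative, and it vanishes exactly when $\alpha_t=a_{X_t}(t)$. Since $\QQ^{(\alpha,p,\nu)}$ is equivalent to $\PP$ and each path has finitely many jumps, the first claim follows. For such an $\alpha$, formula \eqref{eq:dynkin} with $w$ the indicator of $j$ is the integral form of \eqref{eq:kolmo}. Uniqueness holds by (F1).
\end{proof}

\section{Existence of Nash Equilibria}

Our main result is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 4.1]{CW}}]\label{thm:exist}
Under Assumptions \ref{hyp:q}, \ref{hyp:cost} and \ref{hyp:min}, the game has a Nash equilibrium in the sense of Definition \ref{def:nash}.
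\end{theorem}

We first write the mean field of control as a function of the value and the mean field of state. We then solve the resulting system by shooting, and read off the equilibrium.

\subsection{Eliminating the mean field of control}
For $(t,z,p)\in[0,T]\times\RR^m\times\cS$, abbreviate $\hat a_i=\hat a_i(t,z,p)$ and define
\begin{align*}
\hat\nu=\hat\nu(t,z,p)&:=\sum_{i\in E}p_i\,\delta_{\hat a_i},\\
G_{ij}(t,z,p)&:=q(t,i,j,\hat a_i,p,\hat\nu),\\
c_i(t,z,p)&:=f(t,i,\hat a_i,p,\hat\nu).
\end{align*}
Since $\hat a_i$ minimizes $H_i$ for every $\nu$, and in particular for $\hat\nu$,
\begin{equation}\label{eq:min}
\bigl(c(t,z,p)+G(t,z,p)z\bigr)_i=\min_{a\in A}H_i\bigl(t,z,a,p,\hat\nu(t,z,p)\bigr).
\end{equation}
Row $i$ of $G$ is row $i$ of a Q-matrix. So $G$ is a bounded Q-matrix, and $|c|_\infty\le b(t)$. Moving first the atoms and then the weights gives
\begin{equation}\label{eq:W}
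\cW_1\Bigl(\sum_ip_i\delta_{a_i},\sum_ip'_i\delta_{a'_i}\Bigr)\le\max_i|a_i-a_i'|+\diam(A)\,|p-p'|_1.
\end{equation}
Hence $\hat\nu$, $G$ and $c$ are Borel, and Lipschitz in $(z,p)$ on bounded sets, uniformly in $t$.

\subsection{The shooting map}

\begin{proposition}\label{prop:shoot}
There exist $u:[0,T]\to\RR^m$ and $p:[0,T]\to\cS$ such that
\begin{equation}\label{eq:system}
\begin{aligned}
\dot u&=-c-Gu,&\qquad u(T)&=g(p(T)),\\
\dot p&=pG,& p(0)&=p^\circ,
\end{aligned}
\end{equation}
where $G$ and $c$ are evaluated at $(t,u(t),p(t))$.
\end{proposition}

\begin{proof}
Extend $G$ and $c$ to all row vectors $p$ by composing with the Euclidean projection onto $\cS$. The projection is $1$-Lipschitz, so the properties above persist. For $\xi\in\RR^m$, consider the initial value problem for a vector $u$ and an $m\times m$ matrix $P$,
\[
\dot u=-c-Gu,\quad u(0)=\xi,\qquad\quad \dot P=PG,\quad P(0)=I,
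\]
where $G$ and $c$ are evaluated at $(t,u(t),p(t))$ with $p(t):=p^\circ P(t)$. The right-hand side is locally Lipschitz. It has linear growth, because $G$ is bounded and $|c|_\infty\le b$. By (F1), there is a unique solution on $[0,T]$, and $(u(T),P(T))$ is continuous in $\xi$. By (F2), each $P(t)$ is stochastic and invertible. In particular $p(t)\in\cS$, and $(u,p)$ satisfies all of \eqref{eq:system} except possibly the terminal condition.

Define the continuous map $\Phi:\RR^m\to\RR^m$ by
\begin{equation}\label{eq:Phi1}
\Phi(\xi):=\xi+P(T)\bigl[g(p(T))-u(T)\bigr].
\end{equation}
Since $\frac{d}{dt}(Pu)=PGu-P(c+Gu)=-Pc$, we have $P(T)u(T)=\xi-\int_0^TPc\,dt$. Therefore
\begin{equation}\label{eq:Phi2}
\Phi(\xi)=P(T)\,g(p(T))+\int_0^TP(t)\,c(t,u(t),p(t))\,dt.
\end{equation}
A stochastic matrix does not increase the norm $|\cdot|_\infty$. So for every $\xi$,
\[
|\Phi(\xi)|_\infty\le R:=\max_{p\in\cS}|g(p)|_\infty+\int_0^Tb(t)\,dt.
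\]
By Brouwer's theorem, $\Phi$ has a fixed point in $[-R,R]^m$. At this point, \eqref{eq:Phi1} and the invertibility of $P(T)$ give $u(T)=g(p(T))$.
\end{proof}

\begin{remark}
Formula \eqref{eq:Phi2} is the expected cost described in the introduction. The forward solution $u$ may be very large, but it enters this formula only through the actions $\hat a_i\in A$. This is why no estimate on $u$ and no restriction on $T$ are needed.
\end{remark}

\subsection{Construction of the equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $(u,p)$ from Proposition \ref{prop:shoot}, let $a_i(t):=\hat a_i(t,u(t),p(t))$, and set
\[
p^*_t:=p(t),\qquad \nu^*_t:=\sum_{i\in E}p_i(t)\,\delta_{a_i(t)},\qquad \alpha^*_t:=a_{X_{t-}}(t).
\]
By \eqref{eq:min}, the first line of \eqref{eq:system} is the Bellman equation \eqref{eq:bellman} for the mean field $(p^*,\nu^*)$. So $\alpha^*$ is optimal in $\bA$ by Proposition \ref{prop:verif}. The second line of \eqref{eq:system} says that $p$ solves \eqref{eq:kolmo} for this mean field. So $X_t$ has law $p^*_t$ under $\QQ^{(\alpha^*,p^*,\nu^*)}$. Finally, for every $t$ we have $\alpha^*_t=a_{X_t}(t)$ a.s., and thus $\alpha^*_t$ has law $\nu^*_t$.
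\end{proof}

\section{Uniqueness of the Equilibrium}

Proposition \ref{prop:verif} allows us to apply the monotonicity argument of Lasry and Lions \cite{LL} directly to the costs.

\begin{hypothesis}\label{hyp:mono}
The rates $q$ do not depend on $(p,\nu)$, and
\[
f(t,i,a,p,\nu)=f_0(t,i,a)+f_1(t,i,p)+f_2(t,p,\nu).
\]
With $f_1(t,p):=(f_1(t,i,p))_{i\in E}$, we have for all $t$ and all $p,p'\in\cS$,
\[
(p-p')\bigl(g(p)-g(p')\bigr)\ge0,\qquad (p-p')\bigl(f_1(t,p)-f_1(t,p')\bigr)\ge0.
\]
\end{hypothesis}

\begin{theorem}[{\cite[Theorem 5.4]{CW}}]
Suppose in addition that Assumption \ref{hyp:mono} holds. If $(\alpha^k,p^k,\nu^k)$, $k=1,2$, are Nash equilibria, then $\alpha^1=\alpha^2$ $dt\otimes d\PP$-a.e., $p^1=p^2$, and $\nu^1_t=\nu^2_t$ for a.e.\ $t$.
\end{theorem}

\begin{proof}
Write $J_k:=J(\cdot,p^k,\nu^k)$. The controlled measure depends only on the strategy, and under $\alpha^k$ the law of $X_t$ is $p^k_t$. The terms $f_0$ and $f_2$ therefore cancel in the following sum:
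\begin{multline*}
[J_1(\alpha^2)-J_1(\alpha^1)]+[J_2(\alpha^1)-J_2(\alpha^2)]\\
=-(p^1_T-p^2_T)\bigl(g(p^1_T)-g(p^2_T)\bigr)-\int_0^T(p^1_t-p^2_t)\bigl(f_1(t,p^1_t)-f_1(t,p^2_t)\bigr)dt\le0.
\end{multline*}
Both brackets are nonnegative, so both vanish. Thus $\alpha^1$ and $\alpha^2$ both minimize $J_1$. By Proposition \ref{prop:verif}, they agree a.e., and $p^1$ and $p^2$ solve the same equation \eqref{eq:kolmo}. So $p^1=p^2$. With $a_i$ as in \eqref{eq:feedback} for $(p^1,\nu^1)$, both $\nu^1_t$ and $\nu^2_t$ equal $\sum_i(p^1_t)_i\,\delta_{a_i(t)}$ for a.e.\ $t$.
\end{proof}

\section{Approximate Nash Equilibria for Finitely Many Players}

As in \cite[Section 6]{CW}, we assume here that $q$ does not depend on $(p,\nu)$, and we write $\QQ^\alpha$ for $\QQ^{(\alpha,p,\nu)}$. On $(\Omega^N,\PP^{\otimes N})$, let $X^1,\dots,X^N$ be the coordinate processes. Let $\bA^N$ be the set of $A$-valued processes that are predictable for their joint natural filtration. A profile $(\alpha^1,\dots,\alpha^N)$ of such strategies defines the measure with density $\prod_nD^n_T$, where $D^n$ is given by \eqref{eq:density} for $(X^n,\alpha^n)$. This is the measure of \cite{CW}, because a.s.\ no two coordinates jump together. The cost $J^{n,N}$ of player $n$ is the expectation under this measure of
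\[
\int_0^Tf(t,X^n_t,\alpha^n_t,p^N_t,\nu^N_t)\,dt+g(X^n_T,p^N_T),
\]
where $p^N_t$ and $\nu^N_t$ are the empirical distributions of the states and of the controls.

Let $(\alpha^*,p^*,\nu^*)$ be any Nash equilibrium of the mean field game, and define the profile $\bar\alpha$ by $\bar\alpha^n(\omega^1,\dots,\omega^N):=\alpha^*(\omega^n)$. We write $(\beta,\bar\alpha^{-n})$ for the profile in which player $n$ switches to $\beta$.

\begin{theorem}
There is a constant $C$ such that for all $N\ge1$, $n\le N$ and $\beta\in\bA^N$,
\[
J^{n,N}(\bar\alpha)\le J^{n,N}(\beta,\bar\alpha^{-n})+C/\sqrt N.
\]
\end{theorem}

This is \cite[Theorem 6.5]{CW} with an explicit rate. In the version of August 2018 the two costs are printed in the opposite order; the order above is the one that expresses the approximate Nash property. The comparison with the mean field cost used below is the usual one, as in \cite{CL,CW}.

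\begin{proof}
By symmetry, take $n=1$, and write $\omega=(\omega^1,\omega')$. For each $\omega'$, the section $\beta^{\omega'}:=\beta(\cdot,\omega')$ belongs to $\bA$, since sections of predictable rectangles are predictable rectangles. By Fubini's theorem, the measure attached to $(\beta,\bar\alpha^{-1})$ is
\[
\QQ^{\beta^{\omega'}}(d\omega^1)\,(\QQ^{\alpha^*})^{\otimes(N-1)}(d\omega').
\]
Denote its expectation by $\EE$. Let $K(\beta)$ be the cost of player $1$ when $(p^N,\nu^N)$ is replaced by $(p^*,\nu^*)$. Then
\[
K(\beta)=\EE\bigl[J(\beta^{\omega'},p^*,\nu^*)\bigr]\ge J(\alpha^*,p^*,\nu^*)=K(\bar\alpha^1).
\]
It remains to show that $|J^{1,N}(\beta,\bar\alpha^{-1})-K(\beta)|\le C/\sqrt N$, uniformly in $\beta$. The variables $X^2_t,\dots,X^N_t$ are independent with law $p^*_t$, so a variance bound gives
\[
\EE|p^N_t-p^*_t|_1\le 2/N+\sqrt{m/N}\qquad\text{for every }t.
\]
Let $a_i$ be as in \eqref{eq:feedback} for $(p^*,\nu^*)$. By Proposition \ref{prop:verif}, for a.e.\ $t$ we have $\nu^*_t=\sum_i(p^*_t)_i\,\delta_{a_i(t)}$, and every player $k\ge2$ uses the action $a_{X^k_t}(t)$ a.s. Moving the atom of player $1$ to $a_{X^1_t}(t)$ and applying \eqref{eq:W}, we get
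\[
\cW_1(\nu^N_t,\nu^*_t)\le\diam(A)\bigl(1/N+|p^N_t-p^*_t|_1\bigr)\quad\text{a.s.}
\]
The Lipschitz continuity of $f$ and $g$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDL} A.~Aurell, R.~Carmona, G.~Dayan{\i}kl{\i} and M.~Lauri\`ere, \emph{Finite state graphon games with applications to epidemics}, arXiv:2106.07859, 2021.

\bibitem{Av} Y.~Averboukh, \emph{Control theory approach to continuous-time finite state mean field games}, arXiv:2103.07493, 2021.

\bibitem{Br} P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{CL} R.~Carmona and D.~Lacker, \emph{A probabilistic weak formulation of mean field games and applications}, Ann. Appl. Probab., 25 (2015), pp.~1189--1231.

\bibitem{CW} R.~Carmona and P.~Wang, \emph{A probabilistic approach to extended finite state mean field games}, arXiv:1808.07635, 2018. Statement numbers refer to the version of August 2018.

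\bibitem{CW2} R.~Carmona and P.~Wang, \emph{Finite-state contract theory with a principal and a field of agents}, arXiv:1808.07942, 2018.

\bibitem{CF} A.~Cecchin and M.~Fischer, \emph{Probabilistic approach to finite state mean field games}, arXiv:1704.00984, 2017.

\bibitem{EMP} R.~Elie, T.~Mastrolia and D.~Possama\"i, \emph{A tale of a principal and many many agents}, arXiv:1608.05226, 2016.

\bibitem{FXZ} Y.~Feng, Y.~Xiang and H.~Zhou, \emph{Discrete mean field games on finite graphs as initial value optimization}, arXiv:2604.05685, 2026.

\bibitem{GMS} D.~A. Gomes, J.~Mohr and R.~R. Souza, \emph{Continuous time finite state mean field games}, Appl. Math. Optim., 68 (2013), pp.~99--143.

\bibitem{Ha} J.~K. Hale, \emph{Ordinary Differential Equations}, 2nd ed., Krieger, 1980.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math., 2 (2007), pp.~229--260.

\bibitem{Sa} Y.~Sannikov, \emph{A continuous-time version of the principal-agent problem}, Rev. Econ. Stud., 75 (2008), pp.~957--984.

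\end{thebibliography}

\end{document}
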